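\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\Bbbk}
\newcommand{\SG}{\mathfrak S}
\newcommand{\Gg}{\mathfrak G}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
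\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\add}{add}

\title[Higher order peak algebras and Hecke algebras]
{Higher order peak algebras and Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krob and Thibon constructed a basis $(\Sigma_I)$ of the higher order peak
algebra $\Sym(N)$, and asked for an interpretation of this algebra in terms of
Hecke algebras at roots of unity. We give one for all $N\ge2$. The integral form
of $\Sym(N)$ is the Grothendieck ring of the modules over the Hecke group
algebras whose derivatives are all projective over the Hecke algebras, and the
$\Sigma_I$ are the classes of the standard modules of a quasi-hereditary algebra.
We also construct an integral basis of $\Sym(N)$ with nonnegative structure
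constants for the product, the coproduct and the internal product. For
$N\ge3$, we prove that no such basis contains both ribbons of degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

The higher order peak algebra $\Sym(N)$ is the image of the Hopf algebra $\Sym$
of noncommutative symmetric functions under the $(1-\zeta)$-transform, where
$\zeta$ is a primitive $N$-th root of unity. For $N=2$, it is the usual peak
algebra. These algebras were introduced by Krob and Thibon \cite{KT}, whose main
theorem states that certain products of ribbons $\Sigma_I$, the complete peak
functions, form a basis of $\Sym(N)$.

Two questions are left open in \cite{KT}. The commutative image of $\Sym(N)$ is
the Grothendieck ring of projective modules over the Hecke algebras
$H_n(\zeta)$, and the authors ask for an interpretation of $\Sym(N)$ itself in
this setting. They also observe that their analogues of the ribbons have negative
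structure constants for the internal product, which raises the question of
whether a better basis exists.

Since then, unital extensions of these algebras have been constructed \cite{ANT},
their modules for the internal product have been studied \cite{NST}, and the dual
algebras have been described by bases and relations \cite{GV}. As Grothendieck
rings, $\Sym$ and $\Sym(2)$ are obtained from the $0$-Hecke algebras \cite{NCSF4}
and the $0$-Hecke--Clifford algebras \cite{BHT}. Neither construction involves
$H_n(\zeta)$, and we know of no earlier one for $N\ge3$.

In this article, we lift the basis theorem of \cite{KT} to a theorem on modules,
which answers the first question. We work with the Hecke group algebra $\cA_n$ of
Hivert and Thi\'ery \cite{HT}. It contains $H_n(q)$, and its simple modules are
labelled by ribbons. Removing initial rows of ribbons defines exact functors, the
derivatives, and we call an $\cA_n$-module a \emph{peak module} if all its
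derivatives are projective over the Hecke algebras. Our main result (Theorem
\ref{thm:main}) states that, over any field, the Grothendieck ring of peak modules
is the integral form of $\Sym(N)$, where $N$ is the quantum characteristic of $q$.
The product and the coproduct lift induction and restriction of Hecke modules, and
the commutative image is induced by the forgetful functor. The $\Sigma_I$ are the
classes of explicit peak modules, which become the standard modules of a
quasi-hereditary algebra.

Finally, we settle the second question for integral bases. For every $N$, there is
a multiplicative basis, extending the complete functions of degree less than $N$,
in which the product, the coproduct and the internal product all have nonnegative
structure constants (Theorem \ref{thm:pos}). On the other hand, if $N\ge3$, no
basis with this positivity property agrees with the ribbons, even in degree $2$
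(Theorem \ref{thm:rigid}). These two results are proved directly; we do not lift
the internal product to modules.

\section{Preliminaries}

Our notations are close to those of \cite{KT}. An integer $N\ge2$ is fixed
throughout, and all modules are finite-dimensional left modules.

\subsection{Compositions and noncommutative symmetric functions}

A composition $I$ of $n=|I|$ has length $\ell(I)$ and descent set
$D(I)\subseteq[1,n-1]$. We write $I\preceq J$ if $D(I)\subseteq D(J)$, and $I<J$
for the lexicographic order. Thus $I<J$ means that the least integer lying in just
one of $D(I)$, $D(J)$ lies in $D(I)$. Concatenations are written $(I,J)$,
$(U,N,J)$, and so on.

We refer to \cite{NCSF1} for the following facts. The Hopf algebra $\Sym$ is the
free $\CC$-algebra on the $S_n$, $n\ge1$, and $\sigma(t)=\sum_{n\ge0}S_nt^n$ is
grouplike. The products $S^I$ and the ribbons $R_I$, related by
$S^I=\sum_{J\preceq I}R_J$, span the same lattice $\Sym^\Z$. The commutative image
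$\chi$ sends $S_n$ to $h_n$. The internal product $*$ has unit $S_n$ on $\Sym_n$,
vanishes on elements of different degrees, and satisfies the splitting formula
\begin{equation}\label{eq:split}
(F_1\cdots F_r)*G=\mu_r\big((F_1\otimes\cdots\otimes F_r)*\Delta^rG\big),
\end{equation}
where $\mu_r$ and $\Delta^r$ are the product and the coproduct with $r$ factors.
The kernel of $\chi$ is a nilpotent ideal of $(\Sym_n,*)$ \cite{So}.

For $F\in\Sym_n$, let $\kappa(F)$ be the coefficient of $S_n$ in the expansion of
$F$ on the $S^I$. By (\ref{eq:split}), for $F,G,\pi\in\Sym_n$ with $\pi$ primitive,
\begin{equation}\label{eq:kappa}
\kappa(F*G)=\kappa(F)\kappa(G),\qquad F*\pi=\kappa(F)\,\pi .
\end{equation}
The power sums $\Psi_n$ are primitive, generate $\Sym$ freely, and satisfy
$\kappa(\Psi_n)=n$.

\subsection{The complete peak functions}

Let $\zeta\in\CC$ be a primitive $N$-th root of unity. The Hopf endomorphism
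$\theta_\zeta$ of $\Sym$ sends $\sigma(t)$ to $\sigma(\zeta t)^{-1}\sigma(t)$, and
acts on $\Sym_n$ by $F\mapsto F*\theta_\zeta(S_n)$ \cite{NCSF2}. Its image
$\Sym(N)$ is therefore a Hopf subalgebra and a left ideal for $*$. We set
$\Sym^\Z(N)=\Sym(N)\cap\Sym^\Z$.

Let $\Gg_n$ be the set of compositions of $n$ with all parts at most $N$ and last
part less than $N$. Each $I\in\Gg_n$ is, in a unique way, a concatenation of
compositions $(N^i,j)$ with $i\ge0$ and $0<j<N$. The complete peak function
$\Sigma_I$ of \cite{KT} is the product of the corresponding ribbons $R_{(N^i,j)}$.
For any composition $J$, let $\widehat J$ be obtained by replacing each part
$Ni+j$, where $1\le j\le N$, by $(N^i,j)$. Then
\begin{equation}\label{eq:sigma}
\Sigma_I=\sum_{\widehat J=I}(-1)^{\ell(I)-\ell(J)}S^J .
\end{equation}
We need the theorem of \cite{KT} in integral form. The following short proof uses
their generating series.

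\begin{proposition}\label{prop:KT}
The $\Sigma_I$, $I\in\Gg_n$, form a $\Z$-basis of $\Sym^\Z_n(N)$.
\end{proposition}

\begin{proof}
Let $\sigma_0(t)=\sum_iS_{Ni}t^{Ni}$ and
$\tau(t)=\sigma_0(t)^{-1}\sigma(t)=1+\sum_{n\ge1}\tau_nt^n$. Expanding
$\sigma_0^{-1}(\sigma-\sigma_0)$, we find that $\tau_n=0$ if $N\mid n$, and that
$\tau_{Ni+j}=(-1)^iR_{(N^i,j)}$ for $0<j<N$. Since
$\sigma_0(\zeta t)=\sigma_0(t)$, we have
$\sigma(\zeta t)^{-1}\sigma(t)=\tau(\zeta t)^{-1}\tau(t)$. Hence
$\theta_\zeta(S_n)$ is $(1-\zeta^n)\tau_n$ plus a polynomial in the $\tau_k$,
$k<n$. By induction, the $\tau_n$ generate $\Sym(N)$, so that the $\Sigma_I$ span
it. For $I,J\in\Gg_n$, the coefficient of $S^J$ in $\Sigma_I$ is $\delta_{IJ}$ by
(\ref{eq:sigma}), whence the result.
\end{proof}

In particular, $\Sym_n(N)=\Sym_n$ for $n<N$, and $\kappa$ vanishes on $\Sym_N(N)$.

\subsection{Hecke algebras}\label{sec:hecke}

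Let $\K$ be a field, $q\in\K^\times$, and $[j]=1+q+\cdots+q^{j-1}$. We assume that
$N$ is the least positive integer with $[N]=0$. Thus $q$ is a primitive $N$-th root
of unity, or $q=1$ and $\K$ has characteristic $N$. Let $H_n=H_n(q)$ be the Hecke
algebra of $\SG_n$, with basis $(T_w)$ and relations $(T_i-q)(T_i+1)=0$. For a Young
subgroup $\SG_I$, put
$$
x_I=\sum_{w\in\SG_I}T_w,\qquad M^I=H_nx_I .
$$
The sums of the $T_u$ over the cosets $w\SG_I$ form a basis of $M^I$. We shall use
the following standard facts \cite{DJ,Ma}.

\begin{itemize}
\item[(H1)] The algebra $H_n$ is self-injective, and free over its parabolic
subalgebras. The module $M^I$ is induced from the trivial module $T_i\mapsto q$ of
such a subalgebra. Up to isomorphism, it does not depend on the order of the parts
of $I$.
\item[(H2)] The decomposition map $\dec$, from integral symmetric functions of
degree $n$ to $G_0(H_n)$, sends $h_I$ to $[M^I]$. Its transpose $\dec^t$ identifies
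the Grothendieck group $K_0(H_n)$ of projective modules with the lattice
$\Lambda_n(N)$ of those integral symmetric functions which are polynomials in the
$p_j$, $N\nmid j$. The Cartan map is $\dec\circ\dec^t$, and it is injective.
\end{itemize}

For (H2) over $\CC$, see \cite{LLT}. The general case follows, since the
decomposition matrices over $\K$ and over $\CC$ differ by a unitriangular
adjustment matrix \cite[Chap.~6]{Ma}. This fact is needed only for Theorem
\ref{thm:main}(iii).

The map $M^{(j-1,1)}\to M^{(j)}$ sending $x_{(j-1,1)}$ to $x_{(j)}$ acts on the
submodule $M^{(j)}$ as the scalar $[j]$. So $M^{(j)}$ is a direct summand of
$M^{(j-1,1)}$ if $N\nmid j$, and $M^I$ is projective if all parts of $I$ are less
than $N$. The module $M^{(N)}$ is not projective, because it is the only trivial
submodule of $H_N$ and the trivial character vanishes on it.

A complex of $H_n$-modules is \emph{perfect} if it is quasi-isomorphic to a bounded
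complex of projective modules. Perfect complexes are stable under cones and direct
summands. By self-injectivity, a module is perfect if and only if it is projective.

\subsection{The Hecke group algebra}

Let
$$
\cA_n=\{\,f\in\End_\K(H_n)\mid f(M^I)\subseteq M^I\text{ for all }I\,\}.
$$
In the basis $(T_w)$, this algebra does not depend on $q$. It contains $H_n$, acting
by left multiplication. Over $\CC$, and up to conventions on sides and signs, it is
the algebra of \cite{HT}. We recall its structure from that paper, as the argument
works over any field.

Let $C(w)$ be the descent composition of $w\in\SG_n$, and $v_w=T_wx_{C(w)}$. The $v_w$
form a basis of $H_n$ by triangularity. Those with $C(w)\preceq I$ lie in $M^I$, and
span it by a dimension count. Hence $\cA_n$ is spanned by the matrix units
$v_w\mapsto v_{w'}$ with $C(w')\preceq C(w)$. It follows that the $M^I$ are the
indecomposable projective $\cA_n$-modules, and that $\Hom_{\cA_n}(M^I,M^J)$ is spanned
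by the inclusion if $I\preceq J$ and is zero otherwise.

A module $V$ can therefore be identified with the commutative cube of vector spaces
$\Hom_{\cA_n}(M^I,V)$, that is, with a module over $\cA_2^{\otimes(n-1)}$. Here the
$i$-th tensor factor corresponds to the possible descent $i$. The algebra $\cA_2$ has
three indecomposable modules, which form an exact sequence
\begin{equation}\label{eq:abc}
0\longrightarrow\sa\longrightarrow\scc\longrightarrow\sbb\longrightarrow0,
\qquad \sa=M^{(2)},\quad \scc=M^{(1,1)} .
\end{equation}
By external tensor product, a word of length $n-1$ in $\sa,\sbb,\scc$ defines an
$\cA_n$-module. The module $M^I$ is the word with $\scc$ at the positions of $D(I)$
and $\sa$ elsewhere. Its simple quotient $L_I$ is obtained by changing each $\scc$
into $\sbb$. By (\ref{eq:abc}), $\cA_n$ has finite global dimension.

We define the \emph{characteristic} $\ch:G_0(\cA_n)\to\Sym_n^\Z$ by $\ch L_I=R_I$, so
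that $\ch M^I=S^I$. From now on, $\Hom$ and $\Ext$ are taken over the algebras $\cA_n$.

\subsection{Product, derivatives and restriction}\label{sec:ops}

Let $V$ and $W$ be modules over $\cA_m$ and $\cA_n$, with $m,n\ge1$. For a letter
$x\in\{\sa,\sbb,\scc\}$, the external tensor product $VxW$ is an $\cA_{m+n}$-module,
and it is exact in $V$ and in $W$. We set
$$
V\circ W=V\scc\,W,
$$
and let $\cA_0=\K$ act as the unit. We have $M^I\circ M^J=M^{(I,J)}$, so that
$\ch(V\circ W)=\ch V\,\ch W$. As an $H_{m+n}$-module, $V\circ W$ is induced from
$V\otimes W$. Indeed, both constructions are exact, and on the $M^I\otimes M^J$ they
are identified by multiplication in $H_{m+n}$, compatibly with the inclusions.

Let $U$ be a composition, possibly empty, with $|U|<n$. The \emph{derivative}
$\partial_UV$ of an $\cA_n$-module $V$ is the $\cA_{n-|U|}$-module defined by
$$
\Hom(M^I,\partial_UV)=\Hom(M^{(U,I)},V).
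$$
It is a face of the cube of $V$, and $\partial_\emptyset V=V$. The functor
$\partial_U$ is exact, sends $L_{(U,I)}$ to $L_I$, and kills the other simple modules.

To describe restriction, encode $w\in\SG_{m+n}$ by its subword $u'$ on the letters
$\le m$, its standardized subword $u''$ on the letters $>m$, and the lattice path from
$(0,0)$ to $(m,n)$ which records how they are shuffled. This gives an isomorphism of
left $H_m\otimes H_n$-modules
$$
H_{m+n}\simeq H_m\otimes H_n\otimes\K[\text{paths}],\qquad
T_w\mapsto T_{u'}\otimes T_{u''}\otimes\text{path}(w).
$$
By a \emph{chain}, we mean a subset $\gamma$ of $[0,m]\times[0,n]$ which is totally
ordered componentwise and contains $(0,0)$ and $(m,n)$. Let $I'(\gamma)$,
$I''(\gamma)$ and $I(\gamma)$ be the compositions whose partial sums are the values on
$\gamma$ of $x$, $y$ and $x+y$ respectively. Let $z_\gamma$ be the sum of the paths
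containing $\gamma$. In our encoding, a coset $w\SG_I$ is the product of a coset of
$\SG_{I'(\gamma)}$, a coset of $\SG_{I''(\gamma)}$, and the set of paths containing
$\gamma$, for a chain with $I(\gamma)=I$. Hence
\begin{equation}\label{eq:res}
M^I=\bigoplus_{I(\gamma)=I}M^{I'(\gamma)}\otimes M^{I''(\gamma)}\otimes z_\gamma,
\qquad
z_\gamma=\sum_{\eta\supseteq\gamma,\ I(\eta)=J}z_\eta\quad(J\succeq I(\gamma)).
\end{equation}
Thus $\cA_m\otimes\cA_n$, acting on the first two factors, is a subalgebra of
$\cA_{m+n}$ containing $H_m\otimes H_n$. Formula (\ref{eq:res}) gives the restrictions
of the $M^I$ and of the inclusions between them. Comparing it with $\Delta S^I$, we see
that $\ch$ transforms restriction into the component of bidegree $(m,n)$ of $\Delta$.

\section{Peak modules}

\subsection{Definition and main result}

\begin{definition}
An $\cA_n$-module $V$ is a \emph{peak module} if $\partial_UV$ is a projective
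$H_{n-|U|}$-module for every composition $U$ with $0\le|U|<n$.
\end{definition}

Peak modules are closed under extensions, so they form an exact category $\cC_n$. Its
Grothendieck group $K_0(\cC_n)$ is taken with respect to all short exact sequences of
peak modules.

For $I=(i_1,\ldots,i_r)\in\Gg_n$, consider the module
$$
E_I=\sa^{i_1-1}y_1\,\sa^{i_2-1}y_2\cdots y_{r-1}\,\sa^{i_r-1},\qquad
y_k=\begin{cases}\sbb&\text{if }i_k=N,\\ \scc&\text{if }i_k<N.\end{cases}
$$
It is the $\circ$-product of the simple modules $L_{(N^i,j)}$ attached to the factors
of $I$, so that $\ch E_I=\Sigma_I$.

\begin{theorem}\label{thm:main}
Let $\K$, $q$ and $N$ be as in Section \ref{sec:hecke}.
\begin{itemize}
\item[(i)] The $E_I$, $I\in\Gg_n$, are peak modules, and their classes form a $\Z$-basis
of $K_0(\cC_n)$. The characteristic is an isomorphism
$$
K_0(\cC_n)\ \xrightarrow{\ \sim\ }\ \Sym^\Z_n(N),\qquad [E_I]\longmapsto\Sigma_I .
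$$
\item[(ii)] The $\circ$-product of two peak modules is a peak module. The restriction of
a peak module to $\cA_m\otimes\cA_n$ is a peak module over each factor. The
characteristic transforms these operations into the product and the coproduct of
$\Sym^\Z(N)$.
\item[(iii)] The forgetful map $K_0(\cC_n)\to K_0(H_n)\simeq\Lambda_n(N)$ is the
commutative image, and it is surjective.
\item[(iv)] The exact category $\cC_n$ has a projective generator $P$, and all its
objects have finite projective dimension. The algebra $\cB_n=\End(P)^{\rm op}$ is
quasi-hereditary. The functor $\Hom(P,-)$ is an exact full embedding of $\cC_n$ into the
category of $\cB_n$-modules, which sends the $E_I$ to the standard modules. In
particular, $G_0(\cB_n)\simeq\Sym_n^\Z(N)$.
\end{itemize}
\end{theorem}

\begin{example}
For $N=3$ and $n=4$, the six modules are
\begin{gather*}
E_{1111}=\scc\scc\scc,\qquad E_{112}=\scc\scc\sa,\qquad E_{121}=\scc\sa\scc,\\
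E_{211}=\sa\scc\scc,\qquad E_{22}=\sa\scc\sa,\qquad E_{31}=\sa\sa\sbb .
\end{gather*}
\end{example}

\begin{note}
The derivatives cannot be left out of the definition. By (H1), $L_{(1,N)}$ and
$L_{(N,1)}=E_{(N,1)}$ are isomorphic over $H_{N+1}$, so both are projective over it, but
$R_{(1,N)}\notin\Sym(N)$. Observe also that the definition does not mention $N$. When no
$[j]$ vanishes, every module is a peak module and one recovers $\Sym$. For $q=1$ in
characteristic $p$, one obtains $\Sym(p)$ from the modular representations of the
symmetric groups.
\end{note}

\subsection{Complexes of permutation modules}

Let $\cD_n$ be the bounded derived category of $\cA_n$, and let $\cD_n^{\le0}$ consist of
the objects without cohomology in positive degrees. We represent an object of $\cD_n$ by
a bounded complex of projective modules
$$
X=\bigoplus_IX_I\otimes M^I .
$$
The $X_I$ are graded vector spaces, and the differential is given by maps $X_I\to X_J$ of
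degree $1$, for $I\preceq J$. For an interval $\cS$ of the order $\preceq$, these maps make
$$
X\<\cS\>=\bigoplus_{I\in\cS}X_I
$$
into a complex of vector spaces, and $X\mapsto X\<\cS\>$ is a triangulated functor. We
write $X\<I\>$ for $X\<\{I\}\>$. If all the $X\<I\>$ are acyclic, then $X\simeq0$. If
$X\in\cD_n^{\le0}$, no $X\<I\>$ has cohomology in positive degrees.

We call \emph{elementary} the intervals
$$
\{(U,N)\}\qquad\text{and}\qquad\{(U,N+j,J),\ (U,N,j,J)\}\quad(j\ge1),
$$
where $U$ and $J$ may be empty. Let $\cT_n$ be the triangulated subcategory of $\cD_n$
formed by the $X$ such that $X\<\cS\>$ is acyclic for every elementary $\cS$. On Euler
characteristics, these conditions become linear equations for $\Sym(N)$; compare the
relations of \cite{GV} on the quasi-symmetric side. For $X\in\cT_n$, we get by iteration
\begin{equation}\label{eq:shift}
X\<J\>\simeq X\<\widehat J\,\>[\ell(\widehat J\,)-\ell(J)],\qquad
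X\<J\>\simeq0\quad\text{if }\widehat J\notin\Gg_n .
\end{equation}

Replacing each $\sbb$ by $\sa\to\scc$ gives a projective resolution of $E_I$. It contains
one copy of $M^J$ for each $J$ with $\widehat J=I$, and its maps along covering relations
are the inclusions, up to sign. Since $J\mapsto\widehat J$ is constant on elementary
intervals, and sends $(U,N)$ outside $\Gg_n$,
\begin{equation}\label{eq:E}
E_I\in\cT_n,\qquad E_I\<I\>\simeq\K,\qquad
E_I\<J\>\simeq0\quad(J\in\Gg_n,\ J\ne I).
\end{equation}

Theorem \ref{thm:main} rests on four lemmas.

\begin{lemma}\label{lem:exc}
Let $X\in\cT_n$ and $I\in\Gg_n$, and suppose that $X\<J\>\simeq0$ for all $J<I$ in $\Gg_n$.
Then $\RHom(E_I,X)\simeq X\<I\>$, and there is a triangle
$$
X\<I\>\otimes E_I\longrightarrow X\longrightarrow X'
$$
in $\cT_n$ with $X'\<I\>\simeq0$ and $X'\<J\>\simeq X\<J\>$ for all other $J\in\Gg_n$.
Consequently, every $X\in\cT_n$ is an iterated extension of the objects
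$X\<I\>\otimes E_I$, $I\in\Gg_n$.
\end{lemma}

\begin{lemma}\label{lem:res}
If $X\in\cT_{m+n}$, its restrictions to $\cA_m$ and to $\cA_n$ belong to $\cT_m$ and $\cT_n$.
\end{lemma}

\begin{lemma}\label{lem:proj}
An $\cA_n$-module is a peak module if and only if it belongs to $\cT_n$.
\end{lemma}

\begin{lemma}\label{lem:dual}
For each $I\in\Gg_n$, there is an object $\nabla_I\in\cT_n\cap\cD_n^{\le0}$ such that
$\RHom(X,\nabla_I)\simeq X\<I\>^*$ for all $X\in\cT_n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $E_I$ are peak modules by (\ref{eq:E}) and Lemma \ref{lem:proj}. By Lemma
\ref{lem:exc}, they form an exceptional collection generating $\cT_n$:
\begin{equation}\label{eq:exc}
\RHom(E_I,E_I)\simeq\K,\qquad\RHom(E_I,E_J)\simeq0\quad(I<J).
\end{equation}

We begin with (iv). The standardization theorem of Dlab and Ringel \cite[Sec.~3]{DR}
applies to any ordered family of modules satisfying (\ref{eq:exc}) in degrees $0$ and $1$.
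By successive universal extensions, it provides surjections $P_I\to E_I$ with kernels
filtered by the $E_J$, $J<I$, such that $P=\bigoplus_IP_I$ satisfies $\Ext^1(P,E_I)=0$ for
all $I$. It further states that $\End(P)^{\rm op}$ is quasi-hereditary, with standard
modules $\Hom(P,E_I)$.

We must show that the higher extensions vanish too. For this we use the dual collection
$(\nabla_I)$, in the spirit of the general criterion of \cite{BB}. For $J\in\Gg_n$,
$\RHom(E_J,\nabla_I)$ is $\K$ if $J=I$ and zero otherwise. Applying Lemma \ref{lem:exc} to
the $J\le I$ in increasing order, we obtain a triangle
$$
E_I\longrightarrow\nabla_I\longrightarrow Q_I
$$
with $Q_I\<J\>\simeq0$ for $J\le I$ in $\Gg_n$. As $Q_I\in\cD_n^{\le0}$, it is an iterated
extension of objects $E_J[s]$ with $J>I$ and $s\ge0$. For $r\ge2$, consider the exact
sequence
$$
\Hom(P,Q_I[r-1])\longrightarrow\Ext^r(P,E_I)\longrightarrow\Hom(P,\nabla_I[r]).
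$$
The last term is zero because $P$ is filtered by the $E_J$. The first is zero as soon as
$\Ext^{>0}(P,E_J)=0$ for all $J>I$. By descending induction, $\Ext^{>0}(P,E_I)=0$ for all
$I$. A peak module $V$ is an iterated extension of objects $E_J[s]$ with $s\ge0$, so
$\Ext^{>0}(P,V)=0$. Thus $P$ is projective in $\cC_n$.

Let $\add P$ be the category of direct summands of the $P^{\oplus k}$. Since $P$ has no
self-extensions, the bounded homotopy category of $\add P$ is a full triangulated
subcategory of $\cD_n$ \cite[Chap.~III]{Ha}. It contains the $E_I$, by induction on $I$, so
it is equivalent to $\cT_n$. Hence a peak module $V$ is isomorphic to a bounded complex
$P^\bullet$ in $\add P$. The complex $\Hom(P,P^\bullet)$ of projective $\cB_n$-modules has
no cohomology in positive degrees. Removing a contractible summand, we may therefore assume
that $P^\bullet$ lies in degrees $\le0$, so that it is a finite resolution of $V$. Its
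syzygies are modules in $\cT_n$, hence peak modules, and it remains exact under
$\Hom(P,-)$. This functor is fully faithful on $\add P$, and therefore on $\cC_n$. The
standard modules form a basis of $G_0(\cB_n)$, and (iv) is proved.

These resolutions show that $K_0(\cC_n)$ is generated by the indecomposable summands $P_I$
of $P$, hence by the $E_I$. By Proposition \ref{prop:KT}, the characteristics of the $E_I$
form a basis of $\Sym_n^\Z(N)$, which proves (i).

Since $E_I\circ E_J=E_{(I,J)}$, Lemma \ref{lem:exc} gives
$\cT_m\circ\cT_n\subseteq\cT_{m+n}$. So (ii) follows from Lemmas \ref{lem:res} and
\ref{lem:proj} and from Section \ref{sec:ops}.

For (iii), let $V$ be a peak module. The commutative image of $\theta_\zeta$ sends $p_j$ to
$(1-\zeta^j)p_j$, so $\chi(\ch V)\in\Lambda_n(N)$. Resolving $V$ by the $M^I$ shows that
$\dec\chi(\ch V)=[V]=\dec\dec^t[V]$. As $\dec$ is injective on $\Lambda_n(N)$, we get
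$\chi(\ch V)=\dec^t[V]$. Finally, the $\chi(\tau_k)$ for $N\nmid k$ and the $h_k$ for
$N\mid k$ are polynomial generators of the ring of integral symmetric functions. Hence
$\chi(\Sym_n^\Z(N))$ is a saturated lattice. It has the same rank as $\Lambda_n(N)$, so the
two are equal.
\end{proof}

\begin{note}
For $q=1$, the last argument recovers the theorem of P\'erennou \cite{Pe} that the
projective modular representations of the symmetric groups form a polynomial ring. The
ribbon modules of shape $(N^i,j)$ also arise in resolutions over Veronese rings
\cite{APPRV}.
\end{note}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:exc}]
Let $I^0$ be the composition whose descents are the positions of the letters $\scc$ in
$E_I$, and let $\beta=\ell(I)-\ell(I^0)$ be the number of letters $\sbb$. For any $K$, the
complex $\Hom(M^K,X)$ is $X\<\{J\mid J\succeq K\}\>$. Use the above resolution of $E_I$,
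one letter $\sbb$ at a time. Each step replaces a complex by its quotient by the terms
having a descent at that position, shifted by $[-1]$. Therefore
$$
\RHom(E_I,X)\simeq X\<\mathcal F\>[-\beta],\qquad
\mathcal F=\{J\mid D(J)\cap D(I)=D(I^0)\}.
$$
Let $J\in\mathcal F$ be different from $I^0$, and let $p$ be the least element of
$D(J)\setminus D(I^0)$. Whether an integer $t$ belongs to $D(\widehat J\,)$ depends only on
$D(J)\cap[1,t]$. Since $\widehat{I^0}=I$, the sets $D(\widehat J\,)$ and $D(I)$ agree below
$p$, while $p$ belongs to the first and not to the second. So $\widehat J<I$, and
$X\<J\>\simeq0$ by (\ref{eq:shift}) and the hypothesis. It follows that
$$
\RHom(E_I,X)\simeq X\<I^0\>[-\beta]\simeq X\<I\>.
$$
In particular, $\RHom(E_I,E_I)\simeq\K$. The cone $X'$ of the evaluation map
$\RHom(E_I,X)\otimes E_I\to X$ thus satisfies $\RHom(E_I,X')\simeq0$. By (\ref{eq:E}),
$X'\<J\>\simeq X\<J\>$ for $J\ne I$ in $\Gg_n$. The first assertion then applies to $X'$, and
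gives $X'\<I\>\simeq0$. Running through $\Gg_n$ in increasing order, we end with an object
which is zero by (\ref{eq:shift}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Formula (\ref{eq:res}) is symmetric in the two factors, so it suffices to treat the
restriction $Y$ to $\cA_m$. Let $\cS$ be an elementary interval of compositions of $m$, with
prefix $U$, and put $s=|U|$. By (\ref{eq:res}),
$$
Y\<\cS\>=\bigoplus_{I'(\gamma)\in\cS}X_{I(\gamma)}\otimes M^{I''(\gamma)},
$$
and the differential goes from $\gamma$ only to chains $\eta\supseteq\gamma$.

For a chain $\gamma$ in this sum, let $y(\gamma)$ be the largest $y$ with $(s,y)\in\gamma$,
and put
$$
\gamma^+=\gamma\cup\{(s+N,y(\gamma))\}.
$$
No point of $\gamma$ has abscissa strictly between $s$ and $s+N$. So $\gamma^+$ is a chain,
it occurs in the sum, and $I''(\gamma^+)=I''(\gamma)$. If $\gamma\subseteq\eta$, then either
$y(\gamma)<y(\eta)$, or $y(\gamma)=y(\eta)$ and $\gamma^+\subseteq\eta^+$. The lexicographic
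order on the pairs $(y(\gamma),\#\gamma^+)$ therefore defines a filtration of $Y\<\cS\>$,
whose graded pieces split along the fibres of $\gamma\mapsto\gamma^+$.

The fibre over $\eta=\eta^+$ consists of $\eta$ and of the chain obtained by removing
$(s+N,y(\eta))$, unless this point is $(m,n)$, in which case it is $\{\eta\}$. The step of
$\eta$ leading to this point is a part $N$ of $I(\eta)$. So in both cases, the $I(\gamma)$ for
$\gamma$ in the fibre form an elementary interval $\cS'$. The corresponding piece is
$X\<\cS'\>\otimes M^{I''(\eta)}$, which is acyclic.
\end{proof}

For the remaining proofs, we attach to $X\in\cD_n$ and to a composition $U$ with $|U|<n$ the
complex
$$
X^U=\bigoplus_IX_{(U,I)}\otimes M^I\ \in\cD_{n-|U|}.
$$
If $X\in\cT_n$, then $X^U\in\cT_{n-|U|}$, since adding a prefix to an elementary interval
gives an elementary interval.

\begin{proof}[Proof of Lemma \ref{lem:proj}]
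We have $\partial_UM^K=M^I$ if $K=(U',I)$ with $U'\succeq U$, and $\partial_UM^K=0$ if $K$ is
not of this form. So $\partial_UX$ is an iterated extension of the $X^{U'}$, $U'\succeq U$,
each taken once. By descending induction on $U$, all the $\partial_UX$ are perfect over the
Hecke algebras if and only if all the $X^U$ are. We show that this holds exactly when
$X\in\cT_n$.

For one direction, it suffices to prove that every object of $\cT_n$ is perfect over $H_n$. We
use induction on $n$, the case $n=1$ being clear. By Lemma \ref{lem:exc}, we need only consider
the $E_I$. If $I$ is not of the form $(N^i,j)$, then $E_I$ is a $\circ$-product of two smaller
ones, so it is induced from a projective module.

If $I=(N^i,j)$, then $N\nmid n$. Every composition $J$ of $n$ then has a part not divisible by
$N$, which we may move to the last place by (H1). By Section \ref{sec:hecke}, $M^J$ is a direct
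summand of a module induced from $H_{n-1}$. On the other hand, $E_I$ is projective over
$H_{n-1}$, by Lemma \ref{lem:res} and the induction hypothesis. We now work in the stable
category of $H_n$, which is triangulated \cite[Chap.~I]{Ha}. By adjunction, there is no nonzero
map from any $M^J$ to any shift of $E_I$. Since $E_I$ has a finite resolution by sums of modules
$M^J$, its identity map is zero in the stable category. So $E_I$ is projective.

Conversely, suppose that all the $X^U$ are perfect. For compositions $U,J$ with
$|U|+N+|J|=n$, consider the complex
$$
Z(U,J)=\bigoplus_{I'(\gamma)=(N),\ I''(\gamma)=J}X_{(U,I(\gamma))},
$$
where $\gamma$ runs over chains ending at $(N,|J|)$, and the differential follows the
inclusions of chains. We claim that it is acyclic.

Put $m=|J|$, and restrict $X^U$ to $\cA_N\otimes\cA_m$ by (\ref{eq:res}). The result is perfect
over $H_N$. The terms with $I'(\gamma)\ne(N)$ form a subcomplex of projective $H_N$-modules. The
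quotient is thus perfect over $H_N$, and it has the form $M^{(N)}\otimes Z$ for a complex $Z$ of
projective $\cA_m$-modules. If $Z$ had nonzero cohomology, a shift of $M^{(N)}$ would be a direct
summand of this quotient over $H_N$, and $M^{(N)}$ would be projective. So $Z\simeq0$ in $\cD_m$,
and $Z(U,J)=Z\<J\>$ is acyclic, as claimed.

Now $Z(U,\emptyset)=X\<(U,N)\>$. In $Z(U,(j,J))$, the chains containing $(0,j)$ form a subcomplex
isomorphic to $Z((U,j),J)$. There are just two other chains, which differ by the point $(N,0)$.
So the quotient is $X\<\{(U,N+j,J),(U,N,j,J)\}\>$, which is therefore acyclic. Hence $X\in\cT_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
As $\cT_n$ is generated by an exceptional collection, its inclusion in $\cD_n$ has a triangulated
right adjoint $\Gamma$ \cite{Bo}. For $X\in\cT_n$,
$$
\RHom(X,\Gamma L_I)\simeq\RHom(X,L_I)\simeq X\<I\>^*,
$$
so we take $\nabla_I=\Gamma L_I$. Call $Y\in\cD_n$ \emph{good} if $\Gamma Y\in\cD_n^{\le0}$. Good
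objects are stable under extensions and under the shift $[1]$, and the $E_I$ are good. We have to
show that $L_I$ is good for $I\in\Gg_n$.

First, for all $Y$,
\begin{equation}\label{eq:kill}
\Gamma(\sa^{N-1})=0,\qquad\Gamma(\sa^{N-1}\scc\,Y)=0 .
\end{equation}
It is enough to check this for $Y$ simple. The complex of maps from $X$ to either module is then
$X\<\cS\>^*$ for an elementary interval $\cS$ with empty prefix, and it is acyclic for
$X\in\cT_n$.

Next, $\RHom(X,\sa^{j-1}\sbb\,Y)\simeq\RHom(X^{(j)},Y)$ for $j\ge1$. Since $X\in\cT_n$ implies
$X^{(j)}\in\cT_{n-j}$, the map $\Gamma Y\to Y$ induces an isomorphism
\begin{equation}\label{eq:gamma}
\Gamma(\sa^{j-1}\sbb\,\Gamma Y)\simeq\Gamma(\sa^{j-1}\sbb\,Y).
\end{equation}

We claim that \emph{if $Y$ is good and $1\le j\le N$, then $\sa^{j-1}\sbb\,Y$ is good}. By
(\ref{eq:gamma}) and Lemma \ref{lem:exc}, it suffices to prove this for $Y=E_K$. For $j=N$, it
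holds because $\sa^{N-1}\sbb\,E_K=E_{(N,K)}$. Now (\ref{eq:abc}) gives a triangle
\begin{equation}\label{eq:tri}
\sa^{j-1}\scc\,Y\longrightarrow\sa^{j-1}\sbb\,Y\longrightarrow(\sa^jY)[1].
\end{equation}
Taking $j=N$ and using (\ref{eq:kill}), we deduce that
\begin{equation}\label{eq:aN}
(\sa^NY)[1]\text{ is good whenever $Y$ is good.}
\end{equation}
For $j<N$, we use induction on $|K|$. Since $\sa^{j-1}\scc\,E_K=E_{(j,K)}$, it is enough by
(\ref{eq:tri}) to show that $(\sa^jE_K)[1]$ is good. Write $K=(k,K')$. There are four cases.
\begin{itemize}
\item If $j+k<N$, then $\sa^jE_K=E_{(j+k,K')}$.
\item If $j+k=N$, then $\Gamma(\sa^jE_K)=0$ by (\ref{eq:kill}).
\item If $j+k>N$ and $k<N$, then $\sa^jE_K=\sa^NE_{(j+k-N,K')}$, and (\ref{eq:aN}) applies.
\item If $k=N$, then $\sa^jE_K=\sa^N(\sa^{j-1}\sbb\,E_{K'})$. The module in parentheses is good by
induction, and (\ref{eq:aN}) applies again.
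\end{itemize}
This proves the claim. For $I=(i_1,\ldots,i_r)\in\Gg_n$, the module
$L_I=\sa^{i_1-1}\sbb\cdots\sa^{i_{r-1}-1}\sbb\,E_{(i_r)}$ is therefore good.
\end{proof}

\section{Positive bases}

A homogeneous $\Z$-basis of $\Sym^\Z(N)$ will be called \emph{positive} if its structure constants
for the product, the coproduct and the internal product are all nonnegative. Once a basis is
fixed, $F\ge G$ means that $F-G$ has nonnegative coordinates, and similarly for tensors.

In $\Sym$, both $(S^I)$ and $(R_I)$ have this positivity property. The basis $(\Sigma_I)$ never has
it: applying $\kappa$, one sees that $\Sigma_{(N,1)}$ has coefficient $-1$ in
$\Sigma_{(N,1)}*\Sigma_{(N,1)}$.

\subsection{Analogues of complete functions}

Let $\Ff_n$ be the set of compositions of $n$ with no part divisible by $N$.

\begin{theorem}\label{thm:pos}
There are elements $G_n\in\Sym_n^\Z(N)$, for $N\nmid n$, whose products
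$G^K=G_{k_1}\cdots G_{k_r}$, $K\in\bigcup_n\Ff_n$, form a positive basis. They can be taken to be
nonnegative combinations of ribbons, with $G_n=S_n$ for $n<N$.
\end{theorem}

\begin{proof}
For $n>N$ not divisible by $N$, we set recursively
$$
G_n=\tau_n+m_nD_n,\qquad D_n=\sum_{K\in\Ff_n,\ \ell(K)\ge2}G^K,
$$
where the $m_n$ are positive integers to be chosen. By Proposition \ref{prop:KT} and
triangularity, the $G^K$ form a $\Z$-basis. We have $\kappa(G_n)=1$, and the terms of $D_n$, which
do not depend on $m_n$, form a basis of the kernel of $\kappa$ in $\Sym_n^\Z(N)$. We shall ensure
that, for all $K=(k_1,\ldots,k_r)\in\Ff_n$,
\begin{align}
&\Delta G_n\ge0,&&\Delta^rG_n\ge G_{k_1}\otimes\cdots\otimes G_{k_r},\label{eq:Pa}\\
&G_n*G^K\ge0,&&G_n*G_n\ge G_n .\label{eq:Pb}
\end{align}
By (\ref{eq:split}), these conditions imply that the basis is positive. They hold for $n<N$. Assume
them in degrees less than $n$; we show that they hold in degree $n$ for all large $m_n$.

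If $K$ and $L$ are nonempty and $(K,L)\in\Ff_n$, then
$\Delta D_n\ge\Delta G^{(K,L)}\ge G^K\otimes G^L$. So for large $m_n$, all these tensors have
positive coefficients in $\Delta G_n$. Its only other terms are $G_n\otimes1$ and $1\otimes G_n$.
Hence $\Delta G_n\ge0$, and for $r\ge2$,
$$
\Delta^rG_n\ge G_{k_1}\otimes\Delta^{r-1}(G_{k_2}\cdots G_{k_r})\ge G_{k_1}\otimes\cdots\otimes G_{k_r}.
$$

Let $L\in\Ff_n$ have at least two parts. By (\ref{eq:split}), each $S^I*G^L$ involves only those
$G^K$ for which $K$ is a rearrangement of a refinement of $L$. The same is then true of
$\tau_n*G^L$. For such a $K$, of length $r\ge2$, (\ref{eq:Pa}) gives
$\Delta^rG^L\ge G_{k_1}\otimes\cdots\otimes G_{k_r}$. By (\ref{eq:split}) and the induction
hypothesis,
$$
D_n*G^L\ \ge\ G^K*G^L\ \ge\ (G_{k_1}*G_{k_1})\cdots(G_{k_r}*G_{k_r})\ \ge\ G^K .
$$
Thus $G_n*G^L\ge0$ for large $m_n$. Taking $K=L$ and summing over $L$, we also get
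$D_n*D_n\ge D_n$. Finally,
$$
G_n*G_n-G_n=m_n^2\,D_n*D_n+m_nF+F',
$$
where $F$ and $F'$ do not depend on $m_n$ and lie in the kernel of $\kappa$ by (\ref{eq:kappa}).
This is nonnegative for large $m_n$, which proves (\ref{eq:Pb}).

By induction, $D_n$ is a nonnegative combination of ribbons. Every ribbon occurs in its term
$S_1^n$, so $G_n$ is a nonnegative combination of ribbons for large $m_n$.
\end{proof}

\subsection{Analogues of ribbons}

The peak ribbons of \cite{KT} coincide with the ordinary ribbons in degrees less than $N$. For
$N\ge3$, this property alone forces negative structure constants, already by its case of degree $2$.

\begin{theorem}\label{thm:rigid}
If $N\ge3$, every positive basis of $\Sym^\Z(N)$ contains $S_1^2=R_{(2)}+R_{(1,1)}$. In particular,
no positive basis contains both $R_{(2)}$ and $R_{(1,1)}$.
\end{theorem}

Fix a positive basis $B$. It contains $1$ and $S_1$, as the opposite signs would give negative
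structure constants. Let $\delta$ be the derivation of $\Sym$ with $\delta S_n=S_{n-1}$. The component
of $\Delta F$ in $\Sym_1\otimes\Sym$ is $S_1\otimes\delta F$. So $\delta$ preserves nonnegativity, and
\begin{equation}\label{eq:delta}
\Delta\delta=(\delta\otimes1)\Delta=(1\otimes\delta)\Delta .
\end{equation}
We need two lemmas.

\begin{lemma}\label{lem:prim}
Let $2\le n\le N$, and suppose that $0\le S_k\le S_1^k$ for $k<n$. If $\pi$ is primitive and
$0\le\pi\le S_1^n$, then $\pi=0$.
\end{lemma}

\begin{lemma}\label{lem:trace}
Let $2\le n<N$. None of the elements $S_1S_{n-1}$, $S_{n-1}S_1$ and $S_1S_{n-2}S_1$ is $\ge2S_n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $S_1^2\notin B$. As $S_1^2$ is not a proper multiple in $\Sym_2^\Z$, both basis elements
$u,v$ of degree $2$ occur in it. They are not primitive, by Lemma \ref{lem:prim}, so $\delta^2u$ and
$\delta^2v$ are positive. Since $\delta^2S_1^2=2$, both equal $1$ and $u+v=S_1^2$. The ribbon
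coordinates of $u$ and $v$ are thus $(1+t,-t)$ and $(-t,1+t)$ for an integer $t$. The determinant
$1+2t$ must be $\pm1$, so $\{u,v\}=\{R_{(2)},R_{(1,1)}\}$.

We now show by induction that $S_n$, $R_{(1,n-1)}$ and $R_{(n-1,1)}$ belong to $B$ for $2\le n\le N$.
This is absurd for $n=N$, as $S_N\notin\Sym(N)$. Let $3\le n\le N$. Lemma \ref{lem:prim} applies in
degree $n$, because $S_1S_{k-1}=S_k+R_{(1,k-1)}\ge S_k$ for $2\le k<n$.

Put $X=S_1S_{n-1}$, so that $0\le X\le S_1^n$. For $0<i<n$, the component of bidegree $(i,n-i)$ of
$\Delta X$ is
\begin{equation}\label{eq:DX}
2\,S_i\otimes S_{n-i}+R_{(1,i-1)}\otimes S_{n-i}+S_i\otimes R_{(1,n-i-1)},
\end{equation}
with $R_{(1,0)}=0$. In particular, $\delta X=2S_{n-1}+R_{(1,n-2)}$. We can therefore write $X=v+Y$ with
$$
v\in B,\qquad\delta v\ge R_{(1,n-2)},\qquad Y\ge0,\qquad\delta Y=mS_{n-1},\quad0\le m\le2 .
$$

Let $\pi=Y-mS_n$, so that $\delta\pi=0$. Since $0\le Y\le X$, the component of bidegree $(i,n-i)$ of
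$\Delta\pi$ is a combination of the three tensors in (\ref{eq:DX}). By (\ref{eq:delta}), it is killed by
$\delta\otimes1$, which excludes the third tensor, and by $1\otimes\delta$, which excludes the second.
The first is then excluded as well. So $\pi$ is primitive. Its commutative image is an integer multiple
of $p_n$, whence $\kappa(\pi)\in n\Z$.

We claim that $\pi=0$. If $m=0$, this is Lemma \ref{lem:prim}. If $m>0$, then
$\kappa(Y)\equiv m\not\equiv0\pmod n$. So $n<N$, and $\kappa(v)=-\kappa(Y)\ne0$. Choose $u\in B$ occurring
in $Y$ such that $\kappa(u)$ and $\kappa(v)$ have opposite signs. By (\ref{eq:kappa}),
$$
u*Y=mu+\kappa(u)\pi\ge0,\qquad v*Y=mv+\kappa(v)\pi\ge0 .
$$
Hence $\pi$ is a combination of $u$ and $v$. As $\delta\pi=0$, and $R_{(1,n-2)}$ occurs in $\delta v$ but
not in $\delta u$, it is a multiple of $u$. But $u$ is not primitive, by Lemma \ref{lem:prim}. This proves
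the claim.

Thus $X=v+mS_n$, and $m\le1$ by Lemma \ref{lem:trace}. If $m=1$, then $0\le S_n\le S_1^n$, and we assert
that $S_n\in B$. Indeed, if $b\in B$ occurs in $S_n$, the component of bidegree $(i,n-i)$ of $\Delta b$ is
a multiple of $S_i\otimes S_{n-i}$, with coefficient $\delta^nb$ by (\ref{eq:delta}). As $b$ is not
primitive, $\delta^nb\ge1$. Since $\delta^nS_n=1$, we get $b=S_n$.

The same argument, with the ribbons $R_{(k-1,1)}$, applies to $X'=S_{n-1}S_1$. It gives $X'=v'+m'S_n$ with
$v'\in B$ and $m'\in\{0,1\}$, and $S_n\in B$ if $m'=1$. The elements $v$, $v'$ and $S_n$ are distinct, since
$X$, $X'$ and $S_n$ are linearly independent.

Suppose that $mm'=0$. Then no element of $B$ occurs in both $X$ and $X'$. From
$$
S_1S_{n-2}S_1=X+S_1R_{(n-2,1)}=X'+R_{(1,n-2)}S_1,
$$
we deduce that $S_1S_{n-2}S_1\ge X+X'$. Applying $\delta$ gives $S_1S_{n-3}S_1\ge2S_{n-1}$, contrary to
Lemma \ref{lem:trace}. Hence $m=m'=1$, so that $S_n$, $v=R_{(1,n-1)}$ and $v'=R_{(n-1,1)}$ belong to $B$.
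\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prim}]
By (\ref{eq:split}), $\pi*S_1^n=(\delta^n\pi)S_1^n=0$. By positivity, $\pi*F=0$ whenever $0\le F\le S_1^n$.
Taking $F=S^I$ for all $I\ne(n)$, we obtain
$$
\pi=\pi*S_n=\pi*\Psi_n/n=\kappa(\pi)\Psi_n/n .
$$
Taking $F=\pi$, we obtain $\kappa(\pi)\pi=0$. Hence $\pi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $t(F)$ be the trace of $G\mapsto F*G$ on $\Sym_n=\Sym_n(N)$. It is nonnegative if $F\ge0$. It depends
only on $\chi(F)$, as $\ker\chi$ is a nilpotent ideal. By (\ref{eq:split}),
$$
(S_1S_{n-1})*G=S_1\,\delta G,\qquad(S_1^2S_{n-2})*G=S_1^2\,\delta^2G .
$$
We have $\Psi_1=S_1$, and $\delta\Psi_k=0$ for $k>1$. So the diagonal coefficients of these operators at
$\Psi^I$ are $r$ and $r(r-1)$, where $r$ is the number of initial parts of $I$ equal to $1$. The number of
compositions with $r\ge k$ is $2^{n-k-1}$ for $k<n$, and $1$ for $k=n$. Summing, we find
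$$
t(S_1S_{n-1})=t(S_{n-1}S_1)=2^{n-1},\qquad t(S_1S_{n-2}S_1)=2^n-2 .
$$
Both values are less than $t(2S_n)=2^n$.
\end{proof}

\begin{corollary}
Let $N\ge2$. There is a positive basis of $\Sym^\Z(N)$ in which, for all $n$, every element of degree $n$
occurs in $S_1^n$, if and only if $N=2$.
\end{corollary}

\begin{proof}
For $N\ge3$, Theorem \ref{thm:rigid} excludes such a basis. For $N=2$, the peak classes form a basis of
$\Sym(2)$ \cite{BHT,KT}. They are the sums over the blocks of a partition of the set of ribbons. So they
form a $\Z$-basis, they inherit positivity from the ribbons, and their sum in degree $n$ is $S_1^n$.
\end{proof}

\end{document}
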